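\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\sN}{\mathsf N}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ct}{ct}

\title{Irreducible constituents of the cohomology of $\overline{\mathcal M}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $g$, $n$ and $k$, we determine which irreducible representations of $S_n$ occur in degree $2k$ of the tautological cohomology of $\M_{g,n}$. The length bound of Faber and Pandharipande is the only obstruction when $g=1$ or $g\ge3$, and we list all exceptions in genus $0$ and $2$. We also find the asymptotic multiplicities in the full cohomology. For fixed $g$ and a degree proportional to $n$, even or odd, the cohomology is asymptotically a multiple of a tensor power $(\Q^N)^{\otimes n}$, where the ratio $n/N$ is explicit and independent of $g$. For the total cohomology, this ratio is $e(e-2)$.
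\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Relabeling the marked points of a stable curve makes each cohomology group of the Deligne--Mumford space $\M_{g,n}$ a representation of $S_n$. The tautological subring $RH^*(\M_{g,n})$, spanned by boundary strata decorated with $\psi$ and $\kappa$ classes, is a subrepresentation. Describing these representations is a basic problem of the subject (cf.\ \cite[Question 1.1]{CK2}). Even where a character formula is available, it does not readily answer the following.

\begin{question}\label{q}
\begin{enumerate}
\item Which irreducible representations $V_\lambda$ occur in a given degree?
\item How large are their multiplicities?
\end{enumerate}
\end{question}

We answer (1) completely for the tautological ring, and (2) asymptotically for the full cohomology. Both answers hold in every genus.
\begin{itemize}
\item (Theorem \ref{main1}) For $g=1$ and for $g\ge3$, the representation $V_\lambda$ occurs in $RH^{2k}(\M_{g,n})$ if and only if the number $\ell(\lambda)$ of parts of $\lambda$ satisfies
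\begin{equation}\label{FP}
\ell(\lambda)\le\min\Big\{k+1,\ 3g-2+n-k,\ \frac{2g-1+n}{2}\Big\}.
\end{equation}
In genus $2$, the only exception is the sign representation of $S_3$. In genus $0$, there are five exceptional families and two further partitions.
\item (Theorem \ref{main2}) Fix $g$ and suppose that $k/2n$ tends to a limit in $(0,1)$. Then the proportions of the isotypic components in a nonzero $H^k(\M_{g,n})$ agree with those in $(\Q^N)^{\otimes n}$, up to a total error tending to zero. The ratio $n/N$ is an explicit function of the limit.
\item (Corollary \ref{cor}) In particular, for Plancherel-almost all $\lambda$, the multiplicity of $V_\lambda$ in $H^*(\M_{g,n})$ is asymptotic to
\[
\frac{\dim V_\lambda\cdot\dim H^*(\M_{g,n})}{n!}\,\exp\Big(\frac{c\,\ct(\lambda)}{n}-\frac{c^2}{4}\Big),\qquad c=e(e-2),
\]
where $\ct(\lambda)$ is the sum of the contents of the boxes of $\lambda$.
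\end{itemize}
The proofs require neither a presentation of the tautological ring nor a computation of the non-tautological cohomology. We do not obtain exact multiplicities in general, and Theorem \ref{main2} does not cover degrees within $o(n)$ of either end.

We work over $\mathbb C$, and cohomology has rational coefficients.

\subsection{Cohomology of $\M_{g,n}$}
In genus zero, Getzler \cite{Ge1} and Bergstr\"om--Minabe \cite{BM1} gave algorithms for the characters. Choi, Kiem and Lee \cite{CKL} found a closed formula, a signed sum of induced representations indexed by weighted rooted trees. Their paper is our starting point. Kiem \cite{Ki} recently obtained a formula in genus two, in terms of elliptic and Siegel cusp forms. No comparable formula is known in arbitrary genus.

The necessity of \eqref{FP} is a theorem of Faber and Pandharipande \cite[\S4]{FP}, who used it to detect non-tautological classes. Bergstr\"om and Minabe \cite{BM1} proved that in genus zero the bound is attained by some constituent. Theorem \ref{main1} treats every partition in every genus. For $g\ge3$, it shows that the length test detects every class that can be proved non-tautological from its degree and symmetry type alone.

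Choi and Kiem \cite{CK1,CK3} studied the limiting distributions of the Betti and Hodge numbers for fixed $g$. The function $\rho$ in \eqref{rho} appears in their work as a radius of convergence. Theorem \ref{main2} describes how an individual cohomology group is divided among the irreducibles. The distribution that arises is the Schur--Weyl measure, studied by Biane \cite{Bi} among others.

\subsection{Strategy of the proofs}
By hard Lefschetz, the main point of Theorem \ref{main1} is to find a partition of length $\ell$ in $RH^{2\ell-2}$. In genus zero, we apply to the formulas of \cite{CKL} an operation which removes the first column of a Young diagram. This yields a positive formula for the constituents of maximal length (Proposition \ref{top}), from which the exceptions can be read. In positive genus, we construct products of boundary divisors whose translates are separated by test strata (Lemma \ref{test}).

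For Theorem \ref{main2}, the blowup argument of \cite[\S5]{CKL} decomposes $H^*(\M_{g,n})$ over weighted forests. The coefficient of a forest is the cohomology of a Hassett space, which is unknown in general. We bound it well enough to show that almost all of the cohomology comes from typical forests of a critical branching process. For such a forest, only the transpositions of sibling leaves affect the limit, and their density determines $N$. The comparison is a second moment estimate, in the spirit of those used for Schur--Weyl measures in \cite{OW}.

\subsection{Layout of the paper}
In \S\ref{S2}, we prepare two tools from representation theory. In \S\ref{S3}, we give the forest decomposition. In \S\ref{S4}, we find the constituents in genus zero, and in \S\ref{S5} we prove Theorem \ref{main1}. In \S\ref{S6}, we study the representations induced from one forest. In \S\ref{S7}, we prove Theorem \ref{main2}.

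\section{Preliminaries on symmetric functions}\label{S2}

In this section, we introduce the removal of the first column and a criterion for being close to a tensor power. We follow the notation of \cite{Mac} and identify a representation with its Frobenius characteristic. Plethysm is denoted by $\circ$, with $p_r\circ t=t^r$ and likewise for the variables $u,z$.

By Young's rule, $s_\lambda$ occurs in $h_{b_1}\cdots h_{b_m}$ exactly when $\lambda$ dominates the decreasing rearrangement of $b$. We call $b$ \emph{balanced} if its entries differ by at most one. In that case, every partition of $\sum b_i$ of length at most $m$ occurs.

\subsection{Removing the first column}
Let $\bar\lambda$ be $\lambda$ with its first column removed. Let $\mathcal A$ be the space of formal linear combinations of the $t^ms_\lambda$ with $\ell(\lambda)\le m$, and define
\[
\theta(t^ms_\lambda)=\begin{cases}(-u)^ms_{\bar\lambda}&\text{if }\ell(\lambda)=m,\\0&\text{if }\ell(\lambda)<m.\end{cases}
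\]

\begin{lemma}\label{theta}
The space $\mathcal A$ is closed under products and under the operations $f\mapsto s_\nu\circ f$. The map $\theta$ commutes with both.
\end{lemma}
\begin{proof}
The substitution $p_r\mapsto p_r-z^r$, $t\mapsto u/z$ commutes with these operations. It sends $t^ms_\lambda$ to
\[
u^m\sum_{i=0}^{\ell(\lambda)}(-1)^iz^{i-m}s_{\lambda/(1^i)}.
\]
The leading terms in $z$ are linearly independent. Hence $\mathcal A$ consists of the elements whose image has no positive power of $z$, and $\theta$ is obtained by setting $z^{-1}=0$.
\end{proof}

\subsection{Isotypic distributions}
For a nonzero representation $W$ of $S_n$, let $\pi_W(\lambda)$ be the dimension of its $\lambda$-isotypic component divided by $\dim W$. The regular representation gives the Plancherel measure. We put
\[
d(W,W')=\frac12\sum_\lambda|\pi_W(\lambda)-\pi_{W'}(\lambda)|.
\]
Let $\hat\chi_W$ be the character divided by the dimension. Cauchy--Schwarz and the orthogonality of characters give
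\begin{equation}\label{CS}
4d(W,W')^2\le\sum_{\sigma\in S_n}\big(\hat\chi_W(\sigma)-\hat\chi_{W'}(\sigma)\big)^2.
\end{equation}

Let $s(\sigma)$ be the number of points moved by $\sigma$, and let $|\sigma|$ be the least number of transpositions with product $\sigma$. Then $s(\sigma)/2\le|\sigma|\le s(\sigma)$. Let $\bar p_\sigma$ be the product of the power sums indexed by the lengths of the nontrivial cycles. For a nonzero representation $B$ of a subgroup $K\subset S_n$, define
\[
\Phi_B=\sum_{\sigma\in K}\hat\chi_B(\sigma)\,n^{-s(\sigma)/2}\,\bar p_\sigma .
\]
This is unchanged by induction to $S_n$. It is multiplicative for exterior products over subgroups with disjoint supports.

Write $\Phi[s]$ for the part of degree $s$, and $\|\cdot\|$ for the Hall norm. A conjugacy class of $S_a$ whose nontrivial cycles have type $\gamma\vdash s$ has $(a)_s/z_\gamma$ elements, where $(a)_s=a(a-1)\cdots(a-s+1)$. So for $K=S_a$,
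\begin{equation}\label{norm}
\|\Phi_B[s]\|^2=\frac{(a)_s}{n^s}\sum_{s(\sigma)=s}\hat\chi_B(\sigma)^2,
\end{equation}
and the same identity holds for differences of normalized characters.

We say that a sequence $\Phi_n$ \emph{converges strongly} if it converges coefficientwise and $\sum_sR^s\|\Phi_n[s]\|$ stays bounded for each $R\ge1$. Then $\sum_sR^s\|(\Phi_n-\Phi)[s]\|\to0$ for each $R$, where $\Phi$ is the limit. Induction increases the norm by at most the square root of the index, so $\|ff'\|\le2^{(s+s')/2}\|f\|\|f'\|$ for $f,f'$ of degrees $s,s'$. Hence strong convergence is preserved by products.

\begin{lemma}\label{crit}
Let $W_n$ be representations of $S_n$ such that $\Phi_{W_n}$ converges strongly to $\exp(cp_2/2)$, with $c>0$. If $n/N\to c$, then $d(W_n,(\Q^N)^{\otimes n})\to0$.
\end{lemma}
\begin{proof}
The normalized character of $W'=(\Q^N)^{\otimes n}$ is $N^{-|\sigma|}$. For $\gamma\vdash s$ with no part equal to one, the coefficient of $p_\gamma$ in $\Phi_{W'}$ is $(n)_sz_\gamma^{-1}n^{-s/2}N^{\ell(\gamma)-s}$. This tends to $(c/2)^j/j!$ if $\gamma=(2^j)$, and to zero otherwise. By \eqref{norm},
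\[
\sum_sR^{2s}\|\Phi_{W'}[s]\|^2\le\sum_\sigma(R^4/N^2)^{|\sigma|}=\prod_{i<n}\Big(1+\frac{iR^4}{N^2}\Big),
\]
which is bounded for each $R\ge1$. Thus $\Phi_{W'}$ converges strongly to the same limit. Since $(n)_s\ge(n/e)^s$, the right side of \eqref{CS} is at most $\sum_se^s\|(\Phi_{W_n}-\Phi_{W'})[s]\|^2$, which tends to zero.
\end{proof}

\section{Weighted forests and the cohomology of $\M_{g,n}$}\label{S3}

In this section, we run the blowup argument of \cite[\S5]{CKL} in arbitrary genus. For $g\ge2$, the resulting identity of characters is the change of variables in \cite{KSY} and \cite[Theorem A]{Ki}.

\begin{definition}
A \emph{weighted tree} on a finite set is a rooted tree whose leaves are labeled bijectively by the set. Each internal vertex has $r\ge3$ unordered children and an integer weight between $1$ and $r-2$. A single leaf counts as a tree. A \emph{forest} $F$ on $\{1,\dots,n\}$ is a set partition together with a weighted tree on each part. Its total weight is denoted by $w(F)$, and its stabilizer in $S_n$ by $\Aut F$.
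\end{definition}

Put $M=n$ if $g\ge1$, and $M=\lfloor(n-1)/2\rfloor$ if $g=0$. Let $|T|$ be the number of leaves of $T$. If all trees of $F$ have at most $M$ leaves, let $X_F$ be the Hassett space \cite{Ha} of genus $g$ with one marking of weight $|T|/M$ for each tree $T$ of $F$. The group $\Aut F$ acts on $X_F$ by permuting the trees.

\begin{proposition}\label{forest}
There is an isomorphism of $S_n$-representations
\[
H^k(\M_{g,n})\cong\bigoplus_{F}\Ind_{\Aut F}^{S_n}H^{k-2w(F)}(X_F),
\]
where $F$ runs over the $S_n$-orbits of forests whose trees have at most $M$ leaves.
\end{proposition}
\begin{proof}
Define $X_F^j$ in the same way, with $j$ in place of $M$. We prove the corresponding formula by induction on $j\le M$. For $j=1$ there is nothing to prove.

The reduction morphism $X_F^{j-1}\to X_F^j$ is the blowup along the transversal union of the loci where $r\ge3$ markings, having $j$ leaves in total, coincide. Several such loci meet exactly when their sets of markings are disjoint, and the intersection is the Hassett space with each set merged into one marking (\cite{Ha}, \cite[Proposition 5.2]{CKL}). Each locus has codimension $r-1$. The equivariant blowup formula \cite[Lemma 5.1]{CKL} therefore gives one summand for each choice of disjoint sets and of an integer between $1$ and $r-2$ for each set. We record the choice by placing a new weighted root above each set. Every forest whose trees have at most $j$ leaves arises exactly once.
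\end{proof}

For $g\ge1$ the weights add up to one. So $X_F=X_m$ depends only on the number $m$ of trees, and it is the moduli space of curves with $m$ arbitrarily light markings.

\section{Constituents in genus zero}\label{S4}

In this section, we compute the part of $H^{2\ell-2}(\M_{0,n})$ of length $\ell$ and determine which partitions occur in it.

\subsection{A positive formula}
A \emph{decorated tree} is an unrooted tree $T$ with an integer $b_v\ge0$ at each vertex, such that $b_v+\deg v\ge3$. Its automorphism group acts on the polynomial functor $\bigotimes_v\Sym^{b_v}$. We twist this action by the sign of the permutation of the vertices and take invariants. Let $D_m$ be the sum of the characters so obtained, over the isomorphism classes of decorated trees with $m$ vertices. It is Schur positive.

\begin{proposition}\label{top}
If $\lambda\vdash n$ has length $\ell\ge2$, its multiplicity in $H^{2\ell-2}(\M_{0,n})$ is the coefficient of $s_{\bar\lambda}$ in $D_\ell+D_{\ell-1}$.
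\end{proposition}
\begin{proof}
Let $P=\sum_{n\ge3}P_n$ and $Q=\sum_{n\ge2}Q_n$, where $P_n$ and $Q_n$ are the $S_n$-equivariant Poincar\'e polynomials of $\M_{0,n}$ and $\M_{0,n+1}$, with $t^k$ recording $H^{2k}$. In terms of generating series, \cite[Theorem 4.8 and Proposition 5.12]{CKL} say that
\begin{gather}
(1+t)P=Q-h_2-t\,(e_2\circ Q),\label{PQ}\\
Q=\sum_{r\ge2}(1+\dots+t^{r-2})\,h_r\circ Y,\qquad
Y=h_1+\sum_{r\ge3}(t+\dots+t^{r-2})\,h_r\circ Y.\label{QY}
\end{gather}
Expand $h_r\circ Y=\sum_{a+i=r}h_a\cdot(h_i\circ(Y-h_1))$. Induction on the degree shows that $Y-h_1$ and $tQ$ lie in $\mathcal A$. Put $x_b=\theta(th_{b+1})=-uh_b$, $\sN=\theta(Y-h_1)$ and $\sR=\theta(tQ)$. Since $\theta(t)=0$, Lemma \ref{theta} gives
\[
\sN=\sum_{b+i\ge2}x_b\,(h_i\circ\sN),\qquad
\sR=\sum_{b+i\ge1}x_b\,(h_i\circ\sN)=(1-u)\sN+x_1 .
\]
Multiplying \eqref{PQ} by $t$, we find $\theta(tP)=\sR-x_1-e_2\circ\sR$. The addition formula for $e_2$ gives
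\[
e_2\circ\sR=(1-u)\big(e_2\circ\sN+x_0(h_2\circ\sN)+x_1\sN\big)+u^2h_2 .
\]

Let $\sT$ be the generating series of decorated trees, with a vertex $v$ contributing $x_{b_v}$. The minus sign in $x_b$ produces the sign twist, so $\sT=\sum_m(-u)^mD_m$. Trees with a chosen vertex, a chosen edge, or a chosen oriented edge have the series $\sum_{b+i\ge3}x_b(h_i\circ\sN)$, $h_2\circ\sN$ and $\sN^2$ respectively. By the dissymmetry theorem \cite[\S4.1]{BLL}, $\sT$ is the sum of the first two minus the third. That is,
\[
\sT=\sN-x_2-x_1\sN-x_0(h_2\circ\sN)-e_2\circ\sN .
\]
Therefore $\theta(tP)=(1-u)(\sT+x_2)-u^2h_2=(1-u)\sT-uh_2$. Now compare the coefficients of $(-u)^\ell$.
\end{proof}

\begin{example}
The part of $D_3+D_2$ of degree six is
\[
2s_{(6)}+5s_{(5,1)}+4s_{(4,2)}+2s_{(4,1,1)}+3s_{(3,3)}+2s_{(3,2,1)}.
\]
Adding a column of length three gives the three-row part of $H^4(\M_{0,9})$ listed in \cite[Appendix B]{CKL}.
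\end{example}

\subsection{The constituents of $D_m$}
If $s_\mu$ occurs in $D_m$, then $\ell(\mu)\le m$ and $|\mu|\ge\sum_v(3-\deg v)=m+2$.

\begin{lemma}\label{Dm}
Suppose $\ell(\mu)\le m$ and $|\mu|\ge m+2$. Then $s_\mu$ is absent from $D_m$ exactly in the following cases:
\begin{enumerate}
\item[(a)] $m\in\{2,3\}$ and $\mu=(a^m)$ with $a$ even;
\item[(b)] $m\in\{2,3\}$ and $\mu=(m+2)$;
\item[(c)] $m\ge2$ and $\mu=(2,2,1^{m-2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $D_1=\sum_{b\ge3}h_b$, we may assume $m\ge2$. Let $T_{i,j,k}$ be the tree formed by three paths with $i,j,k$ edges issuing from one vertex. For $m\ge7$, the tree $T_{1,2,m-4}$ has no nontrivial automorphism.

\emph{Case 1: $|\mu|\ge m+3$ and $\mu$ is not of the form $(a^m)$.} If $m$ does not divide $|\mu|$, let $b$ be balanced with $m$ entries. If $|\mu|=am$, let $b=(a+1,a^{m-2},a-1)$. In both cases $\mu$ dominates $b$. We can order $b$ so that it is not a palindrome and both ends are at least $2$. If all entries are at least $2$, use the increasing order. Otherwise use $(2,\dots,2,1,\dots,1,2)$, which has at least three entries $2$, or $(3,1,2,\dots,2)$. The path with this decoration contributes $h_{b_1}\cdots h_{b_m}$, which contains $s_\mu$.

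\emph{Case 2: $\mu=(a^m)$.} Here $a\ge2$. Only the constant decoration can contribute, and it is allowed on every tree. The function $s_\mu$ occurs once in $h_a^m$, and a transposition of the factors acts on it by $(-1)^a$. So $s_\mu$ occurs in $D_m$ if and only if $a$ is odd or some tree on $m$ vertices has only even automorphisms. There is no such tree for $m=2,3$. The path works for $m=4,5$, the tree $T_{1,2,2}$ for $m=6$, and $T_{1,2,m-4}$ for $m\ge7$.

\emph{Case 3: $|\mu|=m+2$ and $\ell(\mu)=m$.} Every $b_v$ must be positive and equal to $3-\deg v$. So only the path with decoration $(2,1,\dots,1,2)$ contributes. Its term in $\sT$ is $x_1^\epsilon\cdot(h_2\circ(x_2x_1^{i-1}))$, where $m=2i+\epsilon$ and $\epsilon\in\{0,1\}$. Replace $u$ by $t$ and apply $\theta$ once more. This sends $x_b$ to $uh_{b-1}$, and hence the term to $u^mh_2$. Thus $(3,1^{m-1})$ occurs and $(2,2,1^{m-2})$ does not.

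\emph{Case 4: $|\mu|=m+2$ and $\ell(\mu)<m$.} For $m\ge7$, the tree $T_{1,2,m-4}$ contributes $h_2^3h_1^{m-4}$, which contains every such $s_\mu$. For $m=2,3$, the only contributions are $s_{(3,1)}$ and $h_1s_{(3,1)}$, which gives (b). For $m=4$, the star contributes $e_3\circ h_2=s_{(4,1,1)}+s_{(3,3)}$, and the path contributes
\begin{align*}
J=h_2\circ(h_2h_1)={}&s_{(6)}+s_{(5,1)}+3s_{(4,2)}+s_{(4,1,1)}\\
&+2s_{(3,2,1)}+s_{(2,2,2)}+s_{(3,1,1,1)}.
\end{align*}
These contain all the required partitions. For $m=5$, the path contributes $h_1J$, which suffices by Pieri's rule. For $m=6$, the tree $T_{1,2,2}$ contributes $h_2J$. By Pieri's rule it contains every partition of $8$ of length at most five except $(2,2,2,1,1)$. That one occurs in $s_{(2,2)}s_{(2,1,1)}$, a summand of the contribution $e_2\circ(h_2h_1^2)$ of the path.
\end{proof}

\begin{proposition}\label{g0}
Let $g=0$, and suppose that $\lambda\vdash n$ and $k$ satisfy \eqref{FP}. Then $V_\lambda$ is absent from $H^{2k}(\M_{0,n})$ exactly in the following cases:
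\begin{enumerate}
\item[(i)] $\lambda$ is $(5,1,1)$ or $(6,1,1,1)$, or one of $(3,2^{a+1})$, $(3,3,2^a)$, $(3,3,2^a,1)$ with $a\ge0$;
\item[(ii)] $\lambda=(b,b)$ with $b\ge5$ odd, and $k\in\{1,n-4\}$;
\item[(iii)] $\lambda=(b,b,b)$ with $b\ge3$ odd, and $k\in\{2,n-5\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\ell=\ell(\lambda)$ and $\mu=\bar\lambda$. By hard Lefschetz for the invariant ample class $\kappa_1$, the multiplicities of $V_\lambda$ are symmetric and unimodal in $k$. This settles $\ell=1$. For $\ell\ge2$, we first take $k=\ell-1$ and apply Proposition \ref{top} and Lemma \ref{Dm}. Note that $|\mu|\ge\ell+1$.

If $\ell(\mu)=\ell$, only $D_\ell$ can contribute. It fails to do so when $|\mu|=\ell+1$ and in cases (a) and (c). This gives $(3,2^{\ell-1})$, $(3,3,2^{\ell-2})$ and the rectangles in (ii) and (iii). If $\ell(\mu)<\ell$ and $|\mu|=\ell+1$, only $D_{\ell-1}$ can contribute. The failures give $(5,1,1)$, $(6,1,1,1)$ and $(3,3,2^{\ell-3},1)$. If $\ell(\mu)<\ell$ and $|\mu|\ge\ell+2$, then $s_\mu$ occurs in $D_\ell$ except in case (b), where it occurs in $D_{\ell-1}$.

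The partitions in (i) have $n\le2\ell+2$, so \eqref{FP} allows only $k=\ell-1$ and the dual degree. It remains to find the rectangles in $H^{2\ell}$. Let $b\ge5$, and use $H^0(X_F)$ in Proposition \ref{forest}, for a forest made of single leaves and two trees with one internal vertex each. Trees with $b-1$ and $3$ leaves, both of weight one, give $h_{b-1}h_3h_{b-2}\subset H^4(\M_{0,2b})$. Trees with $b$ leaves each, of weights one and two, give $h_b^3\subset H^6(\M_{0,3b})$. These contain the rectangles. Finally, $(3,3,3)$ occurs in $H^6(\M_{0,9})$ by \cite[Appendix B]{CKL}.
\end{proof}

\section{Constituents of the tautological ring}\label{S5}

This section proves our first main result.

\begin{theorem}\label{main1}
Let $n\ge1$ and $2g-2+n>0$. The representation $V_\lambda$ occurs in $RH^{2k}(\M_{g,n})$ if and only if \eqref{FP} holds and we are in neither of the following cases:
\begin{enumerate}
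\item $g=0$, and $(\lambda,k)$ is listed in Proposition \ref{g0};
\item $g=2$, $\lambda=(1,1,1)$ and $k\in\{2,4\}$.
\end{enumerate}
\end{theorem}

\subsection{Test strata}
A \emph{tail} of a stable curve $C$ is one of the two subcurves cut off by a separating node. Two tails are nested, or have no common component, or together cover $C$. In the second case we call them disjoint. If they cover $C$, their genera add up to at least $g$ and they contain all the markings. By stability, nested tails with the same genus and the same number of markings are equal.

Let $\Gamma$ be a stable graph which is a tree, with gluing map $\xi:\prod_v\M_v\to\M_{g,n}$. An edge $e$ with markings on both sides defines a smooth boundary divisor $\Delta_e$. Its pullback is $\xi^*\Delta_e=-\psi_e'-\psi_e''$, where the $\psi$ classes belong to the two half-edges.

\begin{lemma}\label{test}
Let $E$ be a set of $k$ edges of $\Gamma$, each with markings on both sides. Put $Z=\bigcap_{e\in E}\Delta_e$, and let $K\subset S_n$ be a subgroup. Assume the following.
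\begin{enumerate}
\item Each edge in $E$ can be assigned to one of its ends, so that a vertex $v$ receives at most $\dim\M_v$ edges.
\item If $\sigma Z$ meets the image of $\xi$, then $\sigma\in K$, and for each $e\in E$ the divisor $\sigma\Delta_e$ is defined by an edge of $\Gamma$.
\end{enumerate}
Then $RH^{2k}(\M_{g,n})$ contains $\Ind_K^{S_n}\mathbf 1$.
\end{lemma}
\begin{proof}
Put $\zeta=\prod_{e\in E}[\Delta_e]$ and $\phi(x)=(-1)^k\int\xi^*(x\,\kappa_1^{j})$, where $j=\sum_v\dim\M_v-k$. If $\sigma Z$ misses the image of $\xi$, then $\phi(\sigma\zeta)=0$. Otherwise, (2) shows that $(-1)^k\xi^*(\sigma\zeta)$ is a sum of monomials in $\psi$ classes. The $\psi$ classes are nef and big, and $\kappa_1$ is ample \cite[Chapter XIV]{ACG}. So $\phi(\sigma\zeta)\ge0$. A top degree product of nef and big classes is positive, so the monomial chosen in (1) gives $\phi(\zeta)>0$.

The class $x=\sum_{\sigma\in K}\sigma\zeta$ is $K$-invariant, and $\phi(\sigma x)\ne0$ exactly when $\sigma\in K$. Its translates indexed by $S_n/K$ are therefore linearly independent.
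\end{proof}

\subsection{Three constructions}
An \emph{elliptic arm} attached to a vertex is a path of two further vertices, each with one marking. The inner vertex has genus zero and the outer one has genus one. The arm thus defines a genus one tail with two markings, containing a genus one tail with one marking.

\begin{proposition}\label{gpos}
Let $g\ge1$, and let $\lambda\vdash n$ have length $\ell\le(2g-1+n)/2$. Unless $g=2$ and $\lambda=(1,1,1)$, the representation $V_\lambda$ occurs in $RH^{2\ell-2}(\M_{g,n})$.
\end{proposition}
\begin{proof}
We may assume $\ell\ge2$. In each case we apply Lemma \ref{test}. To check (2), we take a curve $C$ in both $\sigma Z$ and the image of $\xi$, and compare the tails coming from $\sigma Z$ with those coming from $\Gamma$.

\emph{Case 1: $n\ge2\ell+1$.} Let $b_1\le\dots\le b_\ell$ be balanced with sum $n$, so that $b_1\ge2$ and $b_\ell\ge3$. Take a path $v_1,\dots,v_\ell$ in which $v_i$ has $b_i$ markings, $v_1$ has genus $g$, and the other vertices have genus zero. If $b_{\ell-1}=b_\ell$, insert a genus zero vertex into the last edge and move one marking from $v_{\ell-1}$ to it. This is $\Gamma$. Let $A_i$ be the subcurve consisting of $v_i$ and everything beyond it, and let $E$ consist of the edges cutting off $A_2,\dots,A_\ell$. Assigning them to $v_2,\dots,v_\ell$ gives (1).

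Let $A_i'$ be the corresponding tails from $\sigma Z$, with $A_1'=A_1=C$. Suppose $A_{i-1}'=A_{i-1}$ but $A_i'\ne A_i$. Two rational tails cannot cover $C$, so $A_i'$ and $A_i$ are disjoint. Then $b_i+\dots+b_\ell\le b_{i-1}$. This forces $i=\ell$ and $b_{\ell-1}=b_\ell$, and $A_\ell'$ contains the inserted component. But the only tail containing that component and disjoint from $A_\ell$ is the complement of $A_\ell$, which has positive genus. Hence $A_i'=A_i$ for all $i$, and (2) holds with $K=\prod S_{b_i}$. Young's rule finishes this case.

In the remaining cases $n\le2\ell$, and we write
\[
p=n-\ell,\qquad 2\ell-n=2j+\epsilon\quad\text{with }\epsilon\in\{0,1\}.
\]
The hypothesis says that $j\le g-1$. The tree $\Gamma$ will have a central vertex of genus $g-j\ge1$ with $j$ elliptic arms. A rational tail and a tail from one of the arms cannot cover $C$, because their genera add up to less than $g$. We assign every edge at the center to the center, whose moduli space has dimension at least its valency. We assign every other edge to its outer end. This gives (1) in both constructions below. The group $K$ will be the stabilizer of $\Gamma$ in $S_n$. The elliptic arms contribute to $\Ind_K^{S_n}\mathbf 1$ the factor $h_j\circ h_1^2$, which contains $e_{2j}$.

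\emph{Case 2: $n\le2\ell$ and $\lambda_1\ge3$.} Here $p\ge2$. Give the center one marking. Attach one more arm $A$, a path of genus zero vertices. Going outward, it has $\epsilon$ vertices with one marking, $p-2$ with two, and one with three. Let $E$ consist of all $\ell-1$ edges.

No two of the tails under consideration cover $C$, since $n\ge6$ when $j\ge1$. The rational arm $A'$ from $\sigma Z$ has at least three markings. It can neither contain nor lie in an elliptic arm, so it is disjoint from these. As the center has only one marking, $A'$ shares a marking with $A$, and so $A'=A$. Each smaller tail of $A'$ has at least three markings, while the preceding vertex of $A$ has at most two. Hence these tails agree successively with those of $A$. In the same way, an elliptic arm from $\sigma Z$ is disjoint from $A$, so it shares a marking with an elliptic arm of $\Gamma$ and equals it. Their outer tails agree, since a curve of genus one cannot contain two disjoint tails of genus one. This proves (2).

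Now $\Ind_K^{S_n}\mathbf 1$ contains $e_{2j+\epsilon+1}h_2^{p-2}h_3$. By Lemma \ref{theta}, the multiplicity of $s_\lambda$ in this product equals that of $s_{\bar\lambda}$ in $h_1^{p-2}h_2$. It is positive because $\bar\lambda_1\ge2$.

\emph{Case 3: $\lambda=(2^p,1^{2j+\epsilon})$.} If $g=2$ and $\lambda=(1,1)$, use $\psi_1-\psi_2$, whose restriction to the square of a smooth curve is nonzero. Otherwise, give the center $\epsilon$ markings and attach $p$ more arms, each a single genus zero vertex with two markings. If $\epsilon=1$, let $E$ consist of all edges. If $\epsilon=0$, omit one edge at the center, choosing an elliptic arm if $j\ge1$. Then $|E|=\ell-1$.

A tail from $\sigma Z$ and a tail from $\Gamma$ could cover $C$ only if both have genus one and $g=2$. Then $j=1$, and counting markings gives $n=2$ or $n=3$. We have set both cases aside.

Each arm from $\sigma Z$ whose central edge is retained shares a marking with an arm of $\Gamma$. The two arms are nested, so they have the same pair of markings. They also have the same genus. Otherwise a rational tail with two markings would share a marking with a genus one tail with one marking, and such tails cannot be nested. So the arms agree, and their outer tails agree as in Case 2. If $\epsilon=0$, the two remaining markings lie on the remaining arm of $\Gamma$. When $j\ge1$ this arm is elliptic. It contains the remaining genus one tail from $\sigma Z$, which must be its outer tail. This proves (2).

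Finally, $\Ind_K^{S_n}\mathbf 1=h_1^\epsilon\,(h_j\circ h_1^2)(h_p\circ h_2)$ contains $e_{2j+\epsilon}\,s_{(2^p)}$, and hence $s_\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
The necessity of \eqref{FP} is proved in \cite[\S4]{FP}. In genus zero all cohomology is tautological, and Proposition \ref{g0} applies.

Let $g\ge1$ and $\ell=\ell(\lambda)$. The first two inequalities in \eqref{FP} say that $\ell-1\le k\le\dim\M_{g,n}-(\ell-1)$. In this range, multiplication by the invariant tautological class $\kappa_1^{k-\ell+1}$ is injective on $H^{2\ell-2}$ by hard Lefschetz. So Proposition \ref{gpos} settles everything except the sign representation on $\M_{2,3}$.

The even cohomology of $\M_{2,3}$ is tautological \cite{Pe}, and its character is known \cite{Ge2,Ki}. The sign representation occurs exactly once, in $H^6$. Explicitly, the sign part of the Hodge Euler characteristic of the fiber over $C\in\M_2$ equals that of $C^3$. Let $\LL$ be the Tate class and $\mathbb V$ the standard local system. The smooth curves contribute $(1+\LL)\,e_c(\mathcal M_2,\Sym^2\mathbb V)=0$, and the curves with a separating node contribute $\LL^3$. The remaining strata, with one, two and three nodes, contribute $1+\LL$ times $1-\LL$, $\LL-2$ and $1$, which cancel. Since \eqref{FP} allows $k=2,3,4$, we obtain exception (2).\qed

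\section{Representations induced from a forest}\label{S6}

In this section, we show that a typical summand of Proposition \ref{forest} is close to a tensor power.

For an internal vertex $v$ of a forest $F$, let $a_v$ be the number of its children that are leaves, and put $\tau(F)=\sum_v\binom{a_v}2$. Let $a$ be the number of trees consisting of a single leaf. Then $\Aut F=S_a\times H$, where $H$ is the automorphism group of the union of the other trees. The transpositions in $H$ are the $\tau(F)$ exchanges of sibling leaves. They act trivially on $X_F$. We fix
\[
D=n^{0.01},\qquad L=\lceil n^{1/3}\rceil,
\]
and let $C$ denote constants independent of $n$.

\begin{proposition}\label{one}
For a sequence of $n\to\infty$, let $F$ be a forest with $n$ leaves and at most $n^{0.51}$ trees, in which every vertex has at most $D$ children. Suppose $2\tau(F)/n\to c>0$. Let $\nu\vdash a$ have at most $L$ rows and at most $L$ columns. Let $B$ be a nonzero representation of $H$ on which the transpositions act trivially. If $n/N\to c$, then
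\[
d\big(\Ind_{S_a\times H}^{S_n}(V_\nu\boxtimes B),\,(\Q^N)^{\otimes n}\big)\longrightarrow0 .
\]
\end{proposition}
\begin{proof}
By Lemma \ref{crit}, it suffices to prove that $\Phi_{V_\nu}\to1$ and $\Phi_B\to\exp(cp_2/2)$ strongly.

\emph{The factor $V_\nu$.} F\'eray and \'Sniady \cite[Theorem 1]{FS} proved that
\[
|\hat\chi_{V_\nu}(\sigma)|\le\big(C\max\{\nu_1,\ell(\nu),|\sigma|\}/a\big)^{|\sigma|}
\]
with an absolute constant $C$. If $s(\sigma)=s\le n^{0.4}$, this and the trivial bound $|\hat\chi|\le1$ give $\hat\chi_{V_\nu}(\sigma)^2\le(Cn^{0.4}/a)^s$. There are at most $a^s$ such $\sigma$, so \eqref{norm} yields
\[
\|\Phi_{V_\nu}[s]\|^2\le(Ca\,n^{-0.6})^s\le(Cn^{-0.09})^s .
\]
Now let $n^{0.4}<s\le a$. A constituent $V_\beta$ of the restriction of $V_\nu$ to $S_s$ has all hook lengths at most $2L$. Hence
\[
\sum_{\sigma\in S_s}\hat\chi_{V_\beta}(\sigma)^2=\frac{s!}{(\dim V_\beta)^2}\le\frac{(2L)^{2s}}{s!}.
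\]
By convexity, the restriction of $\hat\chi_{V_\nu}$ satisfies the same bound. Summing over the $\binom as$ possible supports, we get
\[
\|\Phi_{V_\nu}[s]\|^2\le\Big(\frac{4e^2a^2L^2}{ns^2}\Big)^s\le(Cn^{-0.11})^s .
\]
Thus $\Phi_{V_\nu}\to1$ strongly.

\emph{The factor $B$.} Join the trees on which $H$ acts to an auxiliary top vertex. Let $\sigma\in H$ fix a vertex $v$. Define $\sigma_v$ to agree with $\sigma$ on the subtrees of those children of $v$ that $\sigma$ moves, and to be the identity elsewhere. Then $\sigma=\prod_v\sigma_v$ with disjoint supports, and $\sigma_v$ moves every leaf of these subtrees.

Since $r!\le D^{r-1}$ for $r\le D$, a subtree with $b$ leaves has at most $D^{b-1}$ automorphisms. So at an ordinary vertex, the number of choices for $\sigma_v$ moving $r$ children and $s$ leaves is at most $D^r\cdot D^{s-r}$. Summing over $r$ gives at most $(2D)^s$, and for $s=2$ the exact number is $\binom{a_v}2$. Let $0<x\le n^{-1/5}$, with $n$ large. Every tree under the top vertex has at least three leaves. So the sum of $x^{s(\sigma_v)}$ over the nontrivial choices at the top vertex is at most
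\[
\sum_{r\ge1}(n^{0.51}D^3x^3)^r\le2nD^3x^3 .
\]
Multiplying over all vertices, we obtain
\begin{equation}\label{count}
\sum_{\sigma\in H}x^{s(\sigma)}\le\exp\big(\tau(F)x^2+18nD^3x^3\big).
\end{equation}
For $1\le s\le n$, take $x=s^{0.3}n^{-1/2}$. Then \eqref{count} shows that at most $C^sn^{s/2}s^{-0.3s}$ elements of $H$ move $s$ points. Each has at most $s/2$ nontrivial cycles, so $\|\bar p_\sigma\|^2\le s^{s/2}$. Therefore
\[
\|\Phi_B[s]\|\le C^ss^{-0.05s},
\]
which gives the boundedness required for strong convergence.

For the coefficients, take $x=n^{-1/2}$. By the same count, the elements for which some $\sigma_v$ moves at least three points contribute at most
\[
e^{\tau(F)/n}\big(e^{18D^3/\sqrt n}-1\big)=o(1)
\]
to the left side of \eqref{count}. The other elements are products of transpositions in $H$, so they act trivially on $B$. Their contribution to $\Phi_B$ is $\prod_v\big(1+\binom{a_v}2p_2/n\big)$. Since $a_v\le D$, this converges coefficientwise to $\exp(cp_2/2)$.
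\end{proof}

\section{Asymptotic multiplicities}\label{S7}

We now prove our second main result. For $t>0$, put
\begin{equation}\label{rho}
\rho(t)=t^{1/(t-1)}-1-\frac1t,\qquad \alpha(t)=-\frac{t\rho'(t)}{\rho(t)},\qquad c(t)=t^{t/(t-1)}\rho(t),
\end{equation}
extended continuously to $t=1$. We will see that $\alpha$ is an increasing homeomorphism from $(0,\infty)$ to $(0,1)$. We have $\alpha(1)=1/2$ and $c(1)=e(e-2)$.

\begin{theorem}\label{main2}
Fix $g\ge0$ and $t>0$. Let $k$ and $N$ depend on $n$ in such a way that $k/2n\to\alpha(t)$, $n/N\to c(t)$ and $H^k(\M_{g,n})\ne0$. Then
\[
d\big(H^k(\M_{g,n}),\,(\Q^N)^{\otimes n}\big)\longrightarrow0\qquad(n\to\infty).
\]
The same holds for the total cohomology $H^*(\M_{g,n})$ if $n/N\to e(e-2)$.
\end{theorem}

All estimates below are uniform for $t$ in a compact subset of $(0,\infty)$. We call a quantity \emph{negligible} if it is $O(n^{-q})$ for every $q$. For a graded vector space $V$, we put $|V|_t=\sum_it^{i/2}\dim V^i$.

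\subsection{Random forests}
Let $G(z)=\sum_{r\ge3}(t+\dots+t^{r-2})z^r/r!$. Then $1-G'(z)=(te^z-e^{tz})/(t-1)$. With $y=\log t/(t-1)$, direct calculation gives
\begin{equation}\label{G}
G'(y)=1,\quad y-G(y)=\rho,\quad t\,\frac{\partial G}{\partial t}(y)=\alpha\rho,\quad \rho\,G''(y)=c .
\end{equation}
So $\rho$ is the largest $x$ for which $x/z+G(z)/z\le1$ has a solution $z>0$. This inequality defines a convex set in the coordinates $(\log x,\log t,\log z)$. Hence $\log\rho$ is concave in $\log t$. Moreover $\rho$ is analytic, $\rho(t)\sim\log(1/t)$ as $t\to0$, and $\rho(1/t)=t\rho(t)$. These facts prove the assertion about $\alpha$.

We use the standard passage from weighted trees to branching processes (see \cite{Ja}). Let a vertex be a leaf with probability $\rho/y$. For $r\ge3$ and $1\le w\le r-2$, let it have $r$ children and weight $w$ with probability $t^wy^{r-1}/r!$. By \eqref{G}, this is a probability distribution with mean number of children one, and all its moments are finite. Let $\mathbb P_m$ be the law of $m$ independent trees generated in this way.

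A labeled forest with $m$ trees has $m!\prod_vr_v!$ plane structures, where $r_v$ is the number of children of $v$. A plane forest with $n$ leaves has $n!$ labelings. So for an $S_n$-invariant set $\mathcal F$ of forests with $n$ leaves and $m$ trees,
\begin{equation}\label{GW}
\mathbb P_m(\mathcal F)=\frac{\rho^n}{n!}\,\frac{m!}{y^m}\sum_{F\in\mathcal F}t^{w(F)} .
\end{equation}

We call a forest with $n$ leaves \emph{typical} if it has at most $n^{0.51}$ trees, every vertex has at most $D$ children, and $|\tau(F)-cn/2|\le n^{2/3}$.

\begin{lemma}\label{typ}
The $\mathbb P_m$-probability of obtaining a forest with $n$ leaves which is not typical is negligible, uniformly in $m$.
\end{lemma}
\begin{proof}
For a centered random walk whose steps have all moments finite, the probability of leaving $[-n^{0.51},n^{0.51}]$ within $2n$ steps is negligible. This follows from Markov's inequality applied to high moments.

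A forest with $n$ leaves has at most $2n$ vertices. Explored in depth-first order, the $r_v$ form an initial segment of an independent identically distributed sequence, and $\sum_v(r_v-1)=-m$. This bounds $m$, and a union bound controls $\max r_v$.

Next explore only the internal vertices, revealing at each one which children are leaves. The $a_v$ again form an initial segment of an independent identically distributed sequence. Given $r_v$, the variable $a_v$ is binomial with success probability $\rho/y$. Therefore
\[
\frac{\mathbb E\binom{a_v}2}{\mathbb E\,a_v}=\frac{\rho}{2y}\cdot\frac{yG''(y)}{G'(y)}=\frac c2 .
\]
Apply the random walk estimate to $\binom{a_v}2-\frac c2a_v$, and use $n-m\le\sum_va_v\le n$.
\end{proof}

\begin{lemma}\label{lower}
If $\alpha(t)=k/2n$ and $H^k(\M_{g,n})\neq0$, then for large $n$,
\[
\frac{\rho^n}{n!}\,|H^k(\M_{g,n})|_t\ge n^{-3}.
\]
\end{lemma}
\begin{proof}
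Fix $m$ and let $w=\alpha n+O(1)$ be an integer. To each vertex attach the vector consisting of the indicator of being a leaf, the number of children, and the weight. Its mean is $(\rho/y,1,\alpha\rho/y)$. Its values include $(1,0,0)$, $(0,3,1)$, $(0,4,1)$ and $(0,4,2)$, whose differences generate $\mathbb Z^3$. Put $v=\lfloor ny/\rho\rfloor$. The point $(n,v-m,w)$ is at bounded distance from the mean of a sum of $v$ independent copies. By the local central limit theorem, the sum takes this value with probability at least $C^{-1}n^{-3/2}$. By the cycle lemma, a fraction $m/v$ of this probability comes from sequences encoding a forest with $m$ trees. Hence
\begin{equation}\label{LLT}
\mathbb P_m(n\text{ leaves and weight }w)\ge C^{-1}n^{-5/2}.
\end{equation}

Let $g\ge1$. By Proposition \ref{forest}, we can fix $m$ and $k_0\equiv k\pmod 2$, depending only on $g$ and the parity of $k$, such that $H^{k_0}(X_m)\ne0$. Each forest with $m$ trees and weight $(k-k_0)/2$ then contributes to $H^k(\M_{g,n})$. So \eqref{GW} and \eqref{LLT} give the bound.

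Let $g=0$. Then $k$ is even, and by \eqref{QY}, $\dim H^k(\M_{0,n})$ is at least the number of weighted trees with $n-1$ leaves and weight $k/2$. Apply \eqref{LLT} with $m=1$ and $n-1$ leaves.
\end{proof}

\subsection{Bounds on the cohomology of $X_F$}
Call an $S_a$-isotypic component of $H^*(X_F)$ \emph{long} if its diagram has more than $L$ rows or more than $L$ columns.

\begin{lemma}\label{core}
Let $F$ be a forest in Proposition \ref{forest}, with $m$ trees.
\begin{enumerate}
\item We have $|H^*(X_F)|_t\le n^C\,m!\,y^{-m}$ for large $n$.
\item If $m\le n^{0.51}$ and $V$ is the sum of the long components, then $|V|_t\,y^m/m!$ is negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $g=0$. An end component of a reducible curve in $X_F$ has weight greater than one, so it carries at least $n/2$ leaves. Hence each curve has at most two components. The space $X_F$ is smooth and proper over $\mathbb Z$ \cite{Ha}, and it has at most $3^m+4^m$ points over $\mathbb F_2$. Its cohomology injects into that of $\M_{0,m}$, so this number of points equals $\sum_i2^i\dim H^{2i}(X_F)$. Thus $|H^*(X_F)|_t\le C^m$. Both assertions follow, since a long component requires $m>L$.

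Now let $g\ge1$. We use the stratification by stable graphs, as in \cite{Ki,CK3}. By pullback, $H^*(X_m)$ injects into the cohomology of the Hassett space with $m$ light markings and one additional marking of weight one. That space maps to $\M_{g,1}$. Replace each stratum of $\M_{g,1}$ by a finite \'etale cover $S$ which is a variety and on which the dual graph is trivialized. Let $\mathcal C^\circ\to S$ be the curve with its nodes and marking removed. A light marking lies either on $\mathcal C^\circ$ or on a chain of rational curves inserted at a node or at the heavy marking. So the space over $S$ is stratified by products of a fiber power $(\mathcal C^\circ)^j_S$ and at most $q=3g-1$ Losev--Manin spaces.

The map $(\mathcal C^\circ)^j_S\to S$ is a topological fiber bundle. Its higher direct images with compact support are local systems of total rank at most $C^j$. As $S$ is fixed, the Leray spectral sequence gives $|H_c^*((\mathcal C^\circ)^j_S)|_t\le C^{j+1}$. By Procesi's formula (see \cite[Appendix A]{BM2}), the equivariant Poincar\'e series of the Losev--Manin spaces, with constant term one, is $(\sum_{r\ge0}h_r)\,\mathcal L$, where
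\[
\mathcal L=\Big(1-\sum_{r\ge2}(t+\dots+t^{r-1})h_r\Big)^{-1}.
\]
We absorb the factors $\sum h_r$ into the contribution of the fiber powers, and use the exact sequences of the stratification. It follows that $H^*(X_m)$ is isomorphic to a graded subrepresentation of $U_m$, where
\[
\sum_mU_m=\Big(\sum_jE_j\Big)\mathcal L^q
\]
for some graded $S_j$-representations $E_j$ with $|E_j|_t\le C^{j+1}$. In particular,
\[
\sum_m|U_m|_t\frac{(yz)^m}{m!}=\Big(\sum_j|E_j|_t\frac{(yz)^j}{j!}\Big)\big(1-G'(yz)\big)^{-q}.
\]
Since $G'(y)=1$, the coefficients of $(1-G'(yz))^{-1}$ are renewal probabilities, so they are at most one. This proves (1).

Expanding $\mathcal L^q$ writes $U_m$ as a sum of representations induced from Young subgroups. By marking a block of size greater than $D$, we see that the summands having such a block contribute at most $n^C\sum_{r>D}C^r/r!$ to $|U_m|_t\,y^m/m!$. This is negligible.

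In any other summand, each conjugate of the Young subgroup meets $S_L\subset S_a$ in a group of order at most $D^L$. By Mackey's formula, the $S_L$-invariants make up a fraction at most $D^L/L!$ of each graded piece, and so do the $S_L$-alternating vectors. A long component is spanned by vectors which are invariant or alternating under one of the $\binom aL$ conjugates of $S_L$. So the long components make up a fraction at most
\[
2\binom aL\frac{D^L}{L!}\le2\Big(\frac{e^2n^{0.51}D}{L^2}\Big)^L .
\]
This is negligible, and (2) follows.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Choose $t_n$ with $\alpha(t_n)=k/2n$. Then $t_n\to t$, and we use the estimates above with parameter $t_n$.

In Proposition \ref{forest}, discard the forests that are not typical. For the typical forests, discard the long components. Let $V$ be the sum of everything discarded. By \eqref{GW} and Lemmas \ref{typ} and \ref{core}, the quantity $|V|_{t_n}\,\rho(t_n)^n/n!$ is negligible. Lemma \ref{lower} then gives
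\[
\dim V^k/\dim H^k(\M_{g,n})\longrightarrow0 .
\]

The rest of $H^k(\M_{g,n})$ is a direct sum of representations of the kind in Proposition \ref{one}, with $c=c(t)$. That proposition applies to any sequence of such summands, so their distances from $(\Q^N)^{\otimes n}$ tend to zero uniformly. The isotypic distribution of a direct sum is a convex combination of those of its summands. This proves the first assertion.

For the total cohomology, take $t=1$. The bound on $|V|_1$ covers all degrees at once. The proof of Lemma \ref{lower}, with an even $k=n+O(1)$, gives $\rho(1)^n\dim H^*(\M_{g,n})/n!\ge n^{-3}$. The same argument now applies.\qed

\subsection{The multiplicity of a typical irreducible}
We finish by rewriting Theorem \ref{main2} as a formula for multiplicities. Recall that $\ct(\lambda)=\sum_{(i,j)\in\lambda}(j-i)$.

\begin{corollary}\label{cor}
Let $W_n$ be either of the cohomology spaces in Theorem \ref{main2}, and let $c=\lim n/N$. Let $m_\lambda$ be the multiplicity of $V_\lambda$ in $W_n$. Outside a set of partitions whose Plancherel measure tends to zero,
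\[
m_\lambda=(1+o(1))\,\frac{\dim V_\lambda\cdot\dim W_n}{n!}\,\exp\Big(\frac{c\,\ct(\lambda)}n-\frac{c^2}4\Big).
\]
The exceptional partitions account for a vanishing fraction of $\dim W_n$. Moreover, $d(W_n,\Q[S_n])\to\operatorname{erf}(c/4)$.
\end{corollary}
\begin{proof}
The density of $\pi_{W_n}$ with respect to the Plancherel measure is $m_\lambda\,n!/(\dim V_\lambda\dim W_n)$. By the hook content formula, the density for $(\Q^N)^{\otimes n}$ is $\prod_{(i,j)\in\lambda}(1+(j-i)/N)$. By Theorem \ref{main2}, their difference tends to zero in $L^1$.

The sum of all transpositions acts on $V_\lambda$ by $\ct(\lambda)$. The sum of all $3$-cycles acts by $\sum(j-i)^2-\binom n2$. Under the Plancherel measure, the second moments of these eigenvalues are the sizes of the two conjugacy classes. So $\ct(\lambda)/n$ is bounded in probability, and $n^{-2}\sum(j-i)^2\to1/2$ in probability. Also, all rows and columns have length at most $3\sqrt n$ with probability tending to one. Taking the logarithm of the product gives the formula.

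The product is bounded in $L^2$, since its second moment is $\sum_\sigma N^{-2|\sigma|}$. This gives the assertion about the exceptional partitions. Finally, by Kerov's central limit theorem \cite{Ke}, $\ct(\lambda)/n$ converges in law to a centered Gaussian $\eta$ of variance $1/2$. Hence $d(W_n,\Q[S_n])$ tends to $\mathbb E\max\{0,1-e^{c\eta-c^2/4}\}=\operatorname{erf}(c/4)$.
\end{proof}

For the total cohomology, $\operatorname{erf}(c/4)\approx0.51$. So in no genus is $H^*(\M_{g,n})$ asymptotically a multiple of the regular representation.

\end{document}
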